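# Green functions and canonical heights of random polynomial automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Green function of a polynomial dynamical system measures how fast its orbits go to infinity. For random products of polynomial automorphisms of $\mathbb C^2$, Green functions are known to exist when the generated group is purely loxodromic. We prove that they exist for every finitely supported non-elementary random walk. In this generality the usual normalization by the degree can fail: it may give the zero function, or no limit at all. We show that it remains valid when the coefficients are algebraic. As an application we construct canonical heights along almost every itinerary, and prove that they vanish exactly on the finite orbits.

## 1. Introduction

Much of the complex dynamics of a Hénon map $f$ is governed by its Green function
$$G_f=\lim_{n\to\infty}\frac{\log^+\|f^n\|}{\deg f^n},$$
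studied by Hubbard and Oberste-Vorth [10] and by Bedford and Smillie [2]. Its construction uses a forward invariant region in which one monomial of $f$ dominates all the others.

Here we consider random products $f^n_\omega=f_{n-1}\circ\cdots\circ f_0$, where the $f_i$ are independent polynomial automorphisms with a finitely supported law $\mu$. Leading terms may now cancel, exactly or approximately. The natural hypothesis is that $\mu$ is *non-elementary* (Definition 2.3), and the following question arises.

**Green Function Problem.** *Does almost every itinerary of a finitely supported non-elementary random walk on $\mathrm{Aut}(\mathbb C^2)$ have a Green function?*

The closest earlier work is by Nerrière [18, Theorems 1.6 and 1.7]. He constructs Green functions when the group is *purely loxodromic*, which means that every nontrivial element is conjugate to a product of Hénon maps. This hypothesis excludes, for example, any group containing a nontrivial affine map. He leaves the general case open [18, §2.4], because a random product may contract the line at infinity to a point extremely close to the next indeterminacy point. Semigroups of Hénon maps, where no cancellation occurs, were treated earlier by Bera [3].

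In this paper we solve the problem. We show that *for almost every $\omega$ there are numbers $N_n$ such that $N_n^{-1}\log^+\|f^n_\omega\|$ converges locally uniformly to a nonconstant function* (Theorem 6.3).

This goes beyond the purely loxodromic case in three ways. First, no hypothesis other than non-elementarity is placed on the group or on its coefficients. Second, the statement with $N_n=\deg f^n_\omega$ is false in general: the limit may vanish identically (Proposition 3.1) or fail to exist (Proposition 8.1). Finally, the degree is the correct normalization whenever the coefficients are algebraic (Theorem 7.1). We do not treat measures with infinite support.

The problem is related to the growth of heights. The Kawaguchi–Silverman conjecture [15] predicts that heights grow at the same exponential rate as degrees along Zariski dense orbits. For random products one may ask for more.

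**Height Growth Problem.** *If the coefficients are algebraic and $z\in\overline{\mathbb Q}^2$ has an infinite orbit, is the height of $f^n_\omega(z)$ almost surely asymptotic to a positive multiple of $\deg f^n_\omega$?*

Kawaguchi constructed canonical heights for a single Hénon map [13] and for sequences of polarized morphisms [14], and Hindes studied growth rates along random orbits [9]. We answer the question positively for every finitely supported non-elementary walk (Theorem 7.2). A similar contrast between Liouville and algebraic coefficients is known for a single birational map, by work of Favre [5] and of Jonsson and Reschke [11].

## 2. Definitions and notation

For $z=(x,y)$ put
$$\|z\|=\max(|x|,|y|),\qquad h(z)=\log\max(e,\|z\|),\qquad V=\{|y|\ge|x|\}.$$
The function $h$ is plurisubharmonic, is at least $1$, and differs from $\log^+\|z\|$ by at most $1$. The letters $c,C$ denote positive constants that may change from line to line.

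### 2.1. Polynomial automorphisms

By Jung's theorem [12], valid over any field [19], $\mathrm{Aut}(\mathbb C^2)$ is the amalgamated product of the affine group and the group of elementary maps $(\alpha x+p(y),\beta y+\gamma)$.

Its Bass–Serre tree has two kinds of vertices. An *affine vertex* is an automorphism $g=(P,Q)$, up to affine changes of the pair $(P,Q)$. An *elementary vertex* is a component $Q$ of an automorphism, up to affine changes of $Q$. The vertices $(P,Q)$ and $Q$ are adjacent, and the group acts by precomposition.

A geodesic between affine vertices $g$ and $g'$ is given by polynomials $y_0,\dots,y_{k+1}$ with
$$y_{i+1}=p_i(y_i)+c_iy_{i-1},\qquad \deg p_i\ge2,\quad c_i\ne0. \tag{2.1}$$
Its affine vertices are the pairs $(y_i,y_{i+1})$, and its elementary vertices are $y_1,\dots,y_k$. By [7],
$$D(g,g'):=\deg(g'g^{-1})=\prod_{i=1}^k\deg p_i .$$
Thus $D$ is symmetric, and it is multiplicative when a geodesic is split at an affine vertex.

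**Definition 2.1.** A polynomial map $g=(P,Q)$ of degree $\delta\ge2$ *begins well* if $y^\delta$ is the only monomial of degree $\delta$ that occurs in it. It *ends well* if $\deg P\le\delta/2$.

Both properties depend only on which coefficients are nonzero. Every product of Hénon maps $(y,p(y)+ax)$ has both.

**Lemma 2.2.** *Let $g$ be an automorphism of degree $\delta\ge2$.*

(i) *$g$ ends well if and only if $x^\delta$ is the only monomial of degree $\delta$ in $g^{-1}$.*

(ii) *Let $f$ be an automorphism with $\deg f<\delta$. If $g$ begins well, so does $fg$. If $g$ ends well, so does $gf$.*

*Proof.* Consider the geodesic (2.1) from $\mathrm{id}$ to $g=(P,Q)$. For $i\ge1$, the leading form of $y_i$ is a multiple of a power of the linear part of $y_1$, and $\deg y_{i+1}\ge2\deg y_i$. Hence $g$ begins well exactly when the first elementary vertex is $y$, and it ends well exactly when the last one is $P$. Precomposing the geodesic with $g^{-1}$ gives (i).

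If $g$ begins well and $fg$ does not, then $\mathrm{id}$ lies on the geodesic from $g$ to $fg$. Therefore $\deg f=\deg g\cdot\deg(fg)\ge\delta$, a contradiction. The last assertion follows by taking inverses. ∎

### 2.2. Random products

An automorphism is *loxodromic* if it translates along an axis in the tree. Equivalently, it is conjugate to a product of Hénon maps [7].

Let $\mu$ be a probability measure on $\mathrm{Aut}(\mathbb C^2)$ with finite support $\Sigma$. Let $\omega=(f_0,f_1,\dots)$ have law $\mathbb P=\mu^{\mathbb N}$, and let $\sigma$ be the shift. We write $f_{a,b}=f_{b-1}\cdots f_a$, so that $f^n_\omega=f_{0,n}$.

**Definition 2.3.** The measure $\mu$ is *non-elementary* if the semigroup generated by $\Sigma$ contains two loxodromic elements whose axes have no common end.

This agrees with the definition in [18]; see [18, §2.3]. We assume it throughout. It then also holds for the law of $f_0^{-1}$.

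We apply the theorems of Maher and Tiozzo [17, Theorems 1.1 and 1.2] to the countable subtree spanned by an orbit. They state that the vertices $f^n_\omega$ almost surely go to an end of the tree at positive speed, and that the law of this end has no atoms. Together with Kingman's theorem, this gives
$$\tfrac1n\log\deg f^n_\omega\longrightarrow\lambda>0\quad\text{almost surely and in }L^1. \tag{2.2}$$
Independent itineraries $\omega,\omega'$ have different ends, so almost surely
$$\sup_n\frac{\deg f^n_\omega\,\deg f^n_{\omega'}}{D(f^n_\omega,f^n_{\omega'})}<\infty. \tag{2.3}$$

### 2.3. Green functions

**Definition 2.4.** A *Green function* of $\omega$ is a nonconstant locally uniform limit $G_\omega=\lim N_n^{-1}\log^+\|f^n_\omega\|$, where $N_n\to\infty$.

A Green function is unique up to a positive factor. To see this, evaluate the ratio of two normalized sequences at a point where one limit is positive, and then exchange their roles.

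## 3. An illustrative example

Fix an irrational $\gamma>0$ such that
$$|p-q\gamma|<\exp(-\exp(4^{p+q}))$$
for infinitely many pairs of positive integers. For integers $\alpha,\beta\ge2$ put
$$H=(y,x+y^\alpha),\qquad e_a=(x+ay^\beta,y),$$
and let $\mu_{\alpha,\beta}$ be uniform on $\{H,e_1,e_{-\gamma}\}$. The axes of $H$ and $He_1$ separate at the elementary vertices $x$ and $y$, so this measure is non-elementary.

Let $n_i$ be the time just after the $i$-th occurrence of $H$. Then
$$f^{n_i}_\omega=H_i\cdots H_1,\qquad H_i=(y,\ x+y^\alpha+a_iy^\beta),\qquad a_i=p_i-q_i\gamma .$$
The pairs $(p_i,q_i)$ are independent and identically distributed. Each value $(p,q)$ has probability at least $3^{-p-q-1}$. Hence $\log\log(1/|a_i|)$, restricted to the event $0<|a_i|<1/e$, has infinite mean.

By the Borel–Cantelli lemmas, almost surely $p_i+q_i\le i$ for all large $i$, and
$$0<|a_i|<\exp(-e^{2i})\quad\text{for infinitely many } i. \tag{3.1}$$
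Put $h_i=h(f^{n_i}_\omega z)$. If $\alpha,\beta\le3$, then $h_i=O(3^i)$ uniformly for $z$ in a bounded set. So at all large indices satisfying (3.1), the term $a_iy^\beta$ has modulus at most $1$ along these orbits.

**Proposition 3.1.** *For $\mu_{2,3}$, almost surely $\log^+\|f^n_\omega\|/\deg f^n_\omega\to0$ locally uniformly.*

*Proof.* Let $u_i$ be the supremum of $h_i/\deg f^{n_i}_\omega$ on a bounded set. The degrees of the $H_i$ multiply, so $u_i\le u_{i-1}+O(2^{-i}\log i)$, and $u_i$ converges. At the indices (3.1) we have $\deg H_i=3$ but $h_i\le2h_{i-1}+O(1)$. Thus $u_i\le\frac23u_{i-1}+o(1)$ infinitely often, and the limit is $0$.

For $n_i\le n<n_{i+1}$ we have $f^n_\omega=e_af^{n_i}_\omega$ with $a=O(i)$. The degrees again multiply, so the corresponding supremum is at most $u_i+o(1)$. ∎

The example suggests our strategy. A tiny coefficient $a$ is invisible to an orbit until the *scale* $t=\log h(z)$ reaches about $\log\log(1/|a|)$. Away from such transition scales, all orbits of comparable size see the same truncated map.

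We will show that the words of a given length have few transition scales, and that the random orbit moves past each of them at linear speed. Between transitions, the truncated words have the same monomials as the words in another family of automorphisms, to which Jung's theorem applies.

## 4. Degree functions

**Definition 4.1.** A *degree function* is a map $d:\mathbb C[x,y]\to\mathbb R\cup\{-\infty\}$ that vanishes on nonzero constants and satisfies
$$d(PQ)=d(P)+d(Q),\qquad d(P+Q)\le\max(d(P),d(Q)),\qquad \max(d(x),d(y))>0 .$$
For an automorphism $g=(P,Q)$ we put $d(g)=\max(d(P),d(Q))$.

Clearly $d(g')\le D(g,g')\max(d(g),0)$. Taking $g'=\mathrm{id}$ shows that $d(g)>0$. It follows that $d(g)$ depends only on the affine vertex.

The next inequality is a form of the tree structure of the space of valuations of Favre and Jonsson [6]. We give a direct proof.

**Lemma 4.2.** *For every degree function $d$ and all automorphisms $g,g'$,*
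$$d(\mathrm{id})\,D(g,g')\le\max\{d(g)\deg g',\ d(g')\deg g\}.$$

*Proof.* Call the geodesic from $v$ to $v'$ *exact* if $d(v')=D(v,v')d(v)$. A trivial geodesic is exact. The geodesic (2.1) is exact if $d(y_1)\ge d(y_0)$, because then $d(y_{i+1})=\deg p_i\cdot d(y_i)$ for all $i\ge1$.

Let $m$ be the median of $v_1=\mathrm{id}$, $v_2=g$ and $v_3=g'$.

*Case 1: $m$ is affine.* Two different neighbours of $m$ form a coordinate system representing $m$. So at most one of the three geodesics from $m$ is not exact. Suppose, say, that the one to $v_2$ is exact. Then
$$d(v_1)\le D(m,v_1)d(m)=\frac{D(m,v_1)\,d(v_2)}{D(m,v_2)} .$$
Multiplying by $D(v_2,v_3)=D(m,v_2)D(m,v_3)$ gives the claim.

*Case 2: $m$ is an elementary vertex $Y$.* Let $w_i=(X_i,Y)$ be the neighbour of $m$ in the direction of $v_i$. If $w_i\ne v_i$, choose $X_i$ to be the next elementary vertex towards $v_i$. Rescale so that each $X_i-X_j$ is a polynomial in $Y$. Its degree is $n_{ij}=D(w_i,w_j)\ge2$.

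Put $b=\max(d(Y),0)$ and $a_i=d(w_i)$. Then
$$\max(a_i,a_j)\ge n_{ij}b,\qquad a_i\le\max(a_j,n_{ij}b),$$
and the geodesic from $w_i$ to $v_i$ is exact if $a_i>b$. We may assume $a_2\ge a_3$. Then $a_2\ge n_{23}b$ and $a_2>b$. There are three possibilities.

- If $n_{13}\ge n_{23}$, then $n_{12}\le n_{13}$, and $a_1n_{23}\le\max(a_2,n_{12}b)\,n_{23}\le a_2n_{13}$.
- If $n_{13}<n_{23}$ and $a_3\le n_{13}b$, then $a_1n_{23}\le n_{13}b\,n_{23}\le a_2n_{13}$.
- If $n_{13}<n_{23}$ and $a_3>n_{13}b$, then $n_{12}=n_{23}$, $a_3>b$ and $a_1n_{23}\le a_3n_{12}$.

In each case, multiplying by $\prod_iD(w_i,v_i)$ gives the claim. ∎

**Lemma 4.3.** *Let $0<\varepsilon<\lambda$, and let $d_0$ bound the degrees of the maps in $\Sigma$. For all large $k$, every degree function satisfies*
$$\mathbb E\log\frac{d(f^k_\omega)}{d(\mathrm{id})}\ge(\lambda-\varepsilon)k. \tag{4.1}$$
*The same inequality holds, with the same $k$, for any family of automorphisms of degree at most $d_0$, indexed by $\Sigma$, whose $k$-fold products $g,g'$ have the same numbers $\deg g$ and $D(g,g')$.*

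*Proof.* Let $g,g'$ be independent copies of $f^k_\omega$, and put $\Lambda=e^{(\lambda-\varepsilon/2)k}$. By (2.2) and (2.3),
$$q_k=\mathbb P\big(D(g,g')<\Lambda\max(\deg g,\deg g')\big)\longrightarrow0 .$$
By Lemma 4.2, this event occurs whenever $d(g)$ and $d(g')$ are both less than $\Lambda d(\mathrm{id})$. Hence $\mathbb P(d(g)<\Lambda d(\mathrm{id}))\le\sqrt{q_k}$.

We always have $d(g)\ge d_0^{-k}d(\mathrm{id})$. So the left side of (4.1) is at least
$$k\big[(1-\sqrt{q_k})(\lambda-\varepsilon/2)-\sqrt{q_k}\log d_0\big].$$
This bound depends only on the numbers listed in the statement. ∎

We recall a standard consequence of positive drift. Let $\xi_j$ be an adapted process with deterministic initial value and increments bounded by $C_0$. Suppose that its conditional expected increment over each block $[ik,(i+1)k]$ is at least $1$. For small $c$, the conditional expectation of $e^{-c\xi}$ then decreases by a factor $e^{-c/2}$ over each block. Markov's inequality gives
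$$\mathbb P(\xi_j\le\xi_0-\rho)\le Ce^{-c\rho-c'j}\qquad(j\ge0,\ \rho\in\mathbb R), \tag{4.2}$$
with positive constants depending only on $k$ and $C_0$.

**Proposition 4.4.** *For $z\in\mathbb C^2$ put $t_n=\log h(f^n_\omega z)$.*

(i) *$\mathbb P(t_n\to\infty)$ tends to $1$ as $z\to\infty$.*

(ii) *There are $t_*$ and $C$ such that, for every $z$ and every $t\ge t_*$, the expected number of $n$ with $t_n\in[t,t+1]$ is at most $C$.*

(iii) *On the event $t_n\to\infty$, almost surely $t_n/n\to\lambda$.*

*Proof.* The increments of $t_n$ are bounded. Take $k$ as in Lemma 4.3. We claim that there is $t_-$ such that
$$\mathbb E\log h(f^k_\omega z)\ge\log h(z)+(\lambda-2\varepsilon)k\qquad\text{whenever }\log h(z)\ge t_- . \tag{4.3}$$
Otherwise, take counterexamples $z_j\to\infty$ and set $d(P)=\lim\log|P(z_j)|/h(z_j)$ along a nonprincipal ultrafilter. This is a degree function with $d(\mathrm{id})=1$, and $h(gz_j)/h(z_j)\to d(g)$ for every automorphism $g$. Since $f^k_\omega$ takes finitely many values, this contradicts (4.1).

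Fix $\varepsilon$ and $k$ with $(\lambda-2\varepsilon)k\ge1$. Let $\xi_n$ follow $t_n$ until the first multiple of $k$ at which $t_n<t_-$, and let it increase by $1$ at each later step. Then (4.2) applies. It shows that $\xi_n\to\infty$ almost surely, and that $\xi_n=t_n$ for all $n$ with probability at least $1-Ce^{-c(t_0-t_-)}$. This proves (i).

It also provides $J$ and $t_*$ with the following property: if $t_0\ge t_*$, then with probability at least $1/2$ we have $t_j>t_0+1$ for all $j\ge J$. The strong Markov property gives (ii) with $C=2J$.

For (iii), note that $h(gz)\le\deg g\cdot h(z)+C_g$. Together with (2.2) and (4.3), this shows that for large $k$ the conditional $k$-step increments lie between $(\lambda-2\varepsilon)k$ and $(\lambda+2\varepsilon)k$ once $t_n$ is large. Apply the law of large numbers for martingales with bounded increments, and let $\varepsilon\to0$. ∎

## 5. Construction of cut times

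Choose a loxodromic product $s$ of elements of $\Sigma$. After conjugating $\mu$, we may assume that $s$ is a product of Hénon maps. The original random products are then $\psi f^n_\omega\psi^{-1}$ for a fixed automorphism $\psi$, so it suffices to study $\psi f^n_\omega$.

A *word* is a product of elements of $\mathcal A=\Sigma\cup\Sigma^{-1}\cup\{\psi,\psi^{-1}\}$. Let $d_0$ bound the degrees of the elements of $\mathcal A$. Choose $C_0\ge1$ such that $|\log h(fz)-\log h(z)|\le C_0$ for all $f\in\mathcal A$ and all $z$.

Let $\theta\in\mathbb C^\nu$ list the coefficients of the maps in $\mathcal A$. Replacing $\theta$ by indeterminates $X$ turns each word $w$ into a polynomial map $w_X$ with coefficients in $\mathbb Z[X]$. For $r\ge1$, let $\mathcal P_r\subset\mathbb Z[X]$ consist of the coefficients of the maps $w_X$ for words of length at most $r$, and the coefficients of $f_X\circ(f^{-1})_X-\mathrm{id}$ for $f\in\mathcal A$.

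An integer polynomial has *size at most $T$* if its degree is at most $T$ and the sum of the moduli of its coefficients is at most $e^T$. By induction on the length there is $C_1\ge1$ such that, with $T=e^{C_1r}$:

- $\mathcal P_r$ has at most $T$ elements, each of size at most $T$;
- a word of length at most $r$ has degree at most $T$, at most $T$ monomials, and coefficients of total modulus at most $e^T$.

The *transition scales* are the elements of the finite sets $Z_0=\{0\}$ and
$$Z_r=\{0\}\cup\Big\{\log\log\tfrac1{|F(\theta)|}\ :\ F\in\mathcal P_r,\ 0<|F(\theta)|<1/e\Big\}.$$
The next lemma is a quantitative version of the fact that the rank of a valuation is bounded by the transcendence degree; compare [1].

**Lemma 5.1.** *There is $K_0$ such that, for each $r\ge1$, the set $Z_r$ is covered by $\nu+1$ intervals of length $K_0r$.*

*Proof.* Otherwise a greedy choice gives $F_0,\dots,F_\nu\in\mathcal P_r$ with
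$$|F_i(\theta)|=e^{-b_i},\qquad b_0\ge e^{K_0r},\qquad b_{i+1}\ge e^{K_0r}b_i .$$
Let $J=\lceil((\nu+1)T)^\nu\rceil$. The $(J+1)^{\nu+1}$ products $F^\alpha=\prod F_i^{\alpha_i}$, with $0\le\alpha_i\le J$, lie in a space of dimension at most
$$((\nu+1)JT+1)^\nu<(J+1)^{\nu+1}.$$
By Cramer's rule they satisfy a nontrivial relation $\sum c_\alpha F^\alpha=0$ with integer coefficients and $\sum|c_\alpha|\le\exp(T^C)$.

Order the multi-indices lexicographically, starting from the last entry, and let $\alpha$ be the least one with $c_\alpha\ne0$. For large $K_0$, every larger multi-index $\beta$ satisfies $\sum(\beta_i-\alpha_i)b_i\ge b_0/2$. Evaluating the relation at $\theta$ therefore gives
$$1\le|c_\alpha|\le\exp\big(T^C-e^{K_0r}/2\big).$$
This is false if $K_0$ is large enough. ∎

Fix $K\ge\max(C_0,C_1+3)$, large enough for the estimates below. For $t\ge0$ put
$$R(t)=\max\{r\ge0:\ \operatorname{dist}(t,Z_r)\ge Kr\}.$$
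Then $t\ge KR(t)$, and $R(t)\to\infty$ as $t\to\infty$. Moreover $|R(t)-R(t')|\le1$ whenever $|t-t'|\le K$.

Let $r=R(t)\ge1$ and $L=e^t$. Each $F\in\mathcal P_r$ satisfies exactly one of
$$|F(\theta)|\ge\exp(-Le^{-Kr})\quad(\textit{visible}),\qquad |F(\theta)|\le\exp(-Le^{Kr})\quad(\textit{negligible}). \tag{5.1}$$
The *truncation* $[w]_t$ is obtained from $w$ by deleting the terms whose coefficients have modulus less than $e^{-L}$. It need not be an automorphism, but it has the same monomials as one.

**Lemma 5.2.** *If $r=R(t)\ge1$, there is $\theta'\in\mathbb C^\nu$ such that an element of $\mathcal P_r$ vanishes at $\theta'$ exactly when it is negligible. Consequently each $f_{\theta'}$, $f\in\mathcal A$, is an automorphism with inverse $(f^{-1})_{\theta'}$. For every word $w$ of length at most $r$, the maps $w_{\theta'}$ and $[w]_t$ have the same monomials in each component.*

*Proof.* Let $U$ be the product of the visible elements. It has size at most $T^2$. If $\theta'$ does not exist, then the negligible elements and $1-X_0U$ have no common zero in $\mathbb C^{\nu+1}$.

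Kollár's effective Nullstellensatz [16] states that polynomials of degree at most $m$ in $n\ge2$ variables, with no common zero, generate $1$ with multipliers of degree at most $\max(3,m)^n$. Hence
$$1=B\cdot(1-X_0U)+\sum_{F\text{ negligible}}B_F\,F,$$
where $B$ and the $B_F$ have degree at most $T^C$.

This identity is a system of at most $T^C$ linear equations for the coefficients of the multipliers, with integer entries bounded by $\exp(T^C)$. By Cramer's rule it has a solution bounded by $\exp(T^C)$. Evaluate it at $X=\theta$ and $X_0=1/U(\theta)$. By (5.1) we have $|X_0|\le e^{TL}$, and so
$$1\le\exp\big(T^CL-Le^{Kr}\big).$$
This is false if $K$ is large enough. ∎

Write $f'=f_{\theta'}$. Choose $k$ so that Lemma 4.3 gives drift at least $1$, both for $\mu$ and for the law of $f_0^{-1}$. For large $t$ we have $R(t)\ge2k$, and the words of length at most $2k$ are unchanged by truncation. So the same drift holds for the family $(f')$ and for its inverses.

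Apply (4.2), using the degree functions $P\mapsto\deg(P\circ u)$. For every automorphism $u$ we get
$$\mathbb P\big(\deg(f'_{0,j}u)\le d_0\big)+\mathbb P\big(\deg(uf'_{0,j})\le d_0\big)\le Ce^{-cj}(\deg u)^{-c}, \tag{5.2}$$
with constants independent of $t$.

Replace $s$ by a power so that $\deg s>d_0$ and, for $u=s$, the right side of (5.2) has sum at most $1/2$ over $j\ge0$. Let $M$ be the length of $s$ as a word in $\Sigma$. Increase $t_*$ so that, for $t\ge t_*$, we have $R(t)>\max(2k,M)$ and the words of length at most $\max(2k,M)$ are unchanged by truncation.

The following definition adapts regeneration times for random walks (compare the pivotal times of [8]) to a given scale.

**Definition 5.3.** Let $t\ge t_*$. An integer $\ell\in[M,R(t)]$ is a *$t$-cut* of $\omega$ if the following hold.

(C1) The map $[f_{0,\ell}]_t$ ends well, and the only monomial of top degree in $[f_{0,\ell}^{-1}]_t$ is $x^\delta$, with $\delta\ge2$.

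(C2) For $M\le j<R(t)$, both $[f_{\ell,\ell+j}]_t$ and $[\psi f_{\ell,\ell+j}]_t$ begin well.

Let $\ell(t,\omega)$ be the least $t$-cut, or $\infty$ if there is none.

**Proposition 5.4.** *For $t\ge t_*$ and $0\le q\le R(t)$,*
$$\mathbb P(\ell(t,\omega)>q)\le Ce^{-c\sqrt q}.$$

*Proof.* We may assume that $J=\lfloor\sqrt q\rfloor\ge M$. For $\ell\ge J$, let $E_\ell$ be the event that the $M$ letters before time $\ell$ spell $s$, the next $M$ letters also spell $s$, and
$$\deg f'_{\ell-j,\ell}>d_0,\qquad \deg f'_{\ell,\ell+j}>d_0\qquad(M\le j\le J).$$
By the choice of $s$, the probability of $E_\ell$ is bounded below by a positive constant. The events $E_J,E_{3J},E_{5J},\dots$ are independent, and at least $J/2$ of them have index at most $q$. So one of those occurs with probability at least $1-e^{-cJ}$.

By (5.2) with $u=\mathrm{id}$, with probability at least $1-Cqe^{-cJ}$ we also have $\deg f'_{a,b}>d_0$ for all $a\le q$ and all $b>a+J$.

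Suppose that both events occur. Start from $s'$ and apply Lemma 2.2(ii) one letter at a time. We find that $f'_{0,\ell}$ ends well, and that $f'_{\ell,\ell+j}$ and $\psi'f'_{\ell,\ell+j}$ begin well for all $j\ge M$. By Lemmas 2.2(i) and 5.2, $\ell$ is a $t$-cut. ∎

## 6. Non-elementary random products: existence of Green functions

### 6.1. Estimates at one scale and along one orbit

**Lemma 6.1.** *Let $r=R(t)\ge1$, $L=e^t$ and $\varepsilon=e^{-r}$. Let $w$ be a word of length $1\le\ell\le r$, and let $\delta=\deg[w]_t$.*

(i) *If $h(z)\le L/\varepsilon$, then $h(wz)\le\delta h(z)+\varepsilon L$. If in addition $[w]_t$ ends well and $wz\notin V$, then $h(wz)\le\frac\delta2h(z)+\varepsilon L$.*

(ii) *If $[w]_t$ begins well, $z\in V$ and $3\varepsilon L\le h(z)\le L/\varepsilon$, then $h(wz)\ge\delta h(z)-\varepsilon L$. If $[w]_t$ also ends well, then $wz\in V$.*

(iii) *If $W\ge0$ and $\operatorname{dist}([t,t+W],Z_\ell)\ge K\ell$, then the first inequality in (i) holds whenever $h(z)\le Le^W$.*

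*Proof.* Let $T=e^{C_1r}$. Since $L\ge e^{Kr}$, we have $\varepsilon L\ge T+2$.

If $h(z)\le L/\varepsilon$, the deleted terms have total modulus at most $T\exp(-Le^{Kr}+TLe^r)\le1$. The retained terms of degree at most $j$ have total modulus at most $\exp(T+jh(z))$. Applying these bounds to each component gives (i).

In (ii) we have $|y|=e^{h(z)}$. Some component contains a term $ay^\delta$ with $|a|\ge e^{-\varepsilon L/2}$, by (5.1). Its other terms have total modulus at most
$$\exp\big(\varepsilon L+(\delta-1)h(z)\big)\le\exp\big(\delta h(z)-2\varepsilon L\big),$$
which is less than half of $|ay^\delta|$. This proves the lower bound. That bound is incompatible with the second inequality in (i), so $wz\in V$ when $[w]_t$ ends well.

In (iii) the deleted coefficients have modulus at most $\exp(-Le^{W+K\ell})$. The degree and the number of terms are at most $e^{C_1\ell}$. So the deleted terms again have total modulus at most $1$. ∎

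Fix a reference point $z_*$ and put
$$t_n=\log h(f^n_\omega z_*),\qquad R_n=R(t_n),\qquad \ell_n=\ell(t_n,\sigma^n\omega),$$
where $\ell_n$ is defined when $t_n\ge t_*$. Note that $|R_{n+1}-R_n|\le1$.

For an integer $W\ge1$, call $n$ *$W$-critical* if $t_n\ge t_*$, $\ell_n<\infty$ and
$$\operatorname{dist}([t_n,t_n+W],Z_{\ell_n})<K\ell_n .$$
Let $S(W)$ be the sum of $\ell_n$ over all $W$-critical $n$.

**Lemma 6.2.** *Almost surely on the event $t_n\to\infty$,*
$$\sum_ne^{-R_n}<\infty,\qquad \ell_n\le\frac{R_n}{10C_0}\ \text{ for all large }n,\qquad \liminf_{W\to\infty}\frac{S(W)}W=0 .$$

*Proof.* If $R(t)=r$, then $\operatorname{dist}(t,Z_{r+1})<K(r+1)$. By Lemma 5.1, these values of $t$ are covered by $C(r+1)$ unit intervals. Proposition 4.4(ii) then gives, for every $c>0$,
$$\mathbb E\sum_{n:\,t_n\ge t_*}e^{-c\sqrt{R_n}}\le C\sum_r(r+1)e^{-c\sqrt r}<\infty .$$
This proves the first assertion. Since $\sigma^n\omega$ is independent of $t_n$, the second follows from Proposition 5.4 and the Borel–Cantelli lemma.

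For the third, consider the set of $t\ge0$ with $\operatorname{dist}([t,t+W],Z_q)<Kq$. It is covered by $C(W+q)$ unit intervals. It is also contained in $[0,b_q]$, where $b_q=\max Z_q+Kq$ does not depend on $W$. Given $t_n\ge t_*$, the probability that $\ell_n=q$ is at most $Ce^{-c\sqrt q}$. Hence
$$\frac{\mathbb E\,S(W)}W\le C\sum_{q\ge1}qe^{-c\sqrt q}\min\Big(1+q,\frac{b_q}W\Big).$$
The right side tends to $0$ by dominated convergence, and Fatou's lemma completes the proof. ∎

### 6.2. Convergence

We can now prove the main result.

**Theorem 6.3.** *Let $\mu$ be a finitely supported non-elementary probability measure on $\mathrm{Aut}(\mathbb C^2)$. Almost every $\omega$ has a Green function*
$$G_\omega=\lim_{n\to\infty}\frac{\log^+\|f^n_\omega\|}{N_n(\omega)},\qquad\text{with}\quad \frac1n\log N_n(\omega)\to\lambda .$$
*It has the following properties.*

(i) *$G_\omega$ is continuous and plurisubharmonic, and it is pluriharmonic on $\{G_\omega>0\}$. The function $G_{\sigma\omega}\circ f_0$ is a positive multiple of $G_\omega$.*

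(ii) *For each $z_*\in\mathbb C^2$, almost surely $G_\omega(z_*)>0$ if and only if $f^n_\omega z_*\to\infty$. On this event one may take $N_n=h(f^n_\omega z_*)$.*

(iii) *The zero set of $G_\omega$ is unbounded, and it differs from that of $G_{\omega'}$ for almost every $\omega'$.*

*Proof.* We use the coordinates of Section 5. Fix $z_*$, and fix an $\omega$ for which $t_n\to\infty$ and the conclusions of Lemma 6.2 hold.

**Step 1: decomposition at cuts.** Choose a large $m_0$ and put
$$m_{i+1}=m_i+\ell_{m_i},\qquad w_i=f_{m_i,m_{i+1}},\qquad r_i=R_{m_i},\qquad L_i=e^{t_{m_i}},\qquad \varepsilon_i=e^{-r_i}.$$
Let $\delta_i$ be the degree of the truncation of $w_i$ at scale $t_{m_i}$. We have $\sum\varepsilon_i<\infty$, and we may assume $r_i\ge10$ for all $i$.

Since $|r_{i+1}-r_i|\le r_i/10$, we have $m_{i+2}-m_i<\min(r_{i-1},r_i)$ for $i\ge1$. Also $|t_{m_i}-t_{m_{i-1}}|<Kr_{i-1}$, so the words of length at most $r_{i-1}$ have the same truncation at these two scales. Thus (C1) and (C2) give the following at scale $t_{m_i}$, for $i\ge1$:

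- the truncation of $w_i$ begins well and ends well;
- the truncation of $\psi f_{m_i,n}$ begins well for $m_{i+1}\le n<m_{i+2}$.

Choose $i\ge1$ with $L_{i+1}\ge L_i$, and note that $L_{i+1}\le L_i/\varepsilon_i$. Suppose that $f^{m_{i+1}}_\omega z_*\notin V$. By (C1) we may apply Lemma 6.1(ii) to $w_i^{-1}$, with $x$ and $y$ exchanged. It gives $L_i\ge2L_{i+1}-\varepsilon_iL_i$, which is false.

So the reference orbit is in $V$ at this cut. By Lemma 6.1(ii) it is in $V$ at all later cuts. After discarding finitely many indices, the two properties above hold for all $i\ge0$, and
$$|L_{i+1}-\delta_iL_i|\le\varepsilon_iL_i. \tag{6.1}$$

**Step 2: boundedness.** Put $u_i(z)=h(f^{m_i}_\omega z)/L_i$. Let $B$ be a ball containing $z_*$, and let $\Delta_i=\log\sup_Bu_i\ge0$. We always have
$$\Delta_{i+1}\le\Delta_i+2C_0\ell_{m_i}.$$
If $\Delta_i\le W$ and $m_i$ is not $W$-critical, then Lemma 6.1(iii) and (6.1) give $\Delta_{i+1}\le\Delta_i+2\varepsilon_i$.

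By Lemma 6.2 there is $W$ with
$$\Delta_0+2\sum_i\varepsilon_i+2C_0S(W)\le W.$$
By induction, $\Delta_i\le W$ for all $i$. Hence the functions $u_i$ are uniformly bounded on $B$.

**Step 3: convergence along the cuts.** Let $a\ge1$, and let $i$ be so large that $a\varepsilon_j\le1$ for all $j\ge i$. Write $z_i=f^{m_i}_\omega z$. If $u_i(z)\le a$, then Lemma 6.1 and (6.1) give
$$u_{i+1}(z)\le u_i(z)+2a\varepsilon_i, \tag{6.2}$$
$$z_i\in V,\ u_i(z)\ge3\varepsilon_i\ \Longrightarrow\ z_{i+1}\in V,\ u_{i+1}(z)\ge u_i(z)-2a\varepsilon_i, \tag{6.3}$$
$$z_{i+1}\notin V\ \Longrightarrow\ u_{i+1}(z)\le\tfrac12u_i(z)+2a\varepsilon_i. \tag{6.4}$$

Take $a=e^W$ and put $\eta_i=\sum_{j\ge i}\varepsilon_j$. Let $v_i$ be the supremum of $u_i(z)$ over the points $z\in B$ with $z_i\notin V$, or $0$ if there are none. By (6.3) and (6.4), $v_{i+1}\le v_i/2+4a\varepsilon_i$. Hence $v_i\to0$.

Let $z\in B$. If $u_i(z)>v_i+5a\eta_i$, then $z_i\in V$, and (6.2) and (6.3) give $|u_j(z)-u_i(z)|\le2a\eta_i$ for all $j\ge i$. Otherwise (6.2) gives $0\le u_j(z)\le v_i+7a\eta_i$ for all $j\ge i$. So the sequence $u_i$ is uniformly Cauchy on $B$.

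Since $B$ was arbitrary, $u_i$ converges locally uniformly to a continuous plurisubharmonic function $G\ge0$ with $G(z_*)=1$. Near a point where $G>0$ we eventually have $z_i\in V$, because $v_i\to0$. There $u_i=L_i^{-1}\log|y\circ f^{m_i}_\omega|$, so $G$ is pluriharmonic.

To see that $G$ is not constant, take $i$ large and let $z$ be the point with $z_i=(0,e^{2L_i})$. Applying (6.2) and (6.3) with $a=4$ gives $G(z)\ge2-8\eta_i>1$.

**Step 4: convergence at all times.** For $m_{i+1}\le n<m_{i+2}$, let $\delta(n)$ be the degree of the truncation of $\psi f_{m_i,n}$ at scale $t_{m_i}$, and put $N_n=\delta(n)L_i$. For large $i$ and $z\in B$, Lemma 6.1 gives
$$h(\psi f^n_\omega z)/N_n\le u_i(z)+\varepsilon_i .$$
It also gives the lower bound $u_i(z)-\varepsilon_i$ whenever $u_i(z)>v_i+3\varepsilon_i$. Hence $h(\psi f^n_\omega z)/N_n\to G(z)$ uniformly on $B$, and $G\circ\psi^{-1}$ is a Green function of the original random product.

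**Step 5: conclusion.** We return to the original coordinates. Apply Steps 1–4 to a sequence of reference points tending to infinity. By Proposition 4.4(i), almost surely one of them escapes. This proves existence, and Proposition 4.4(iii) gives the growth rate of $N_n$. Uniqueness up to a positive factor gives (ii) and the equivariance in (i).

Suppose that the zero set of $G_\omega$ is bounded. The complement of a large ball is simply connected, so there $G_\omega=\operatorname{Re}F$ with $F$ holomorphic. By Hartogs' theorem $F$ extends to an entire function. Since $e^{-F}$ is bounded, $F$ is constant. Then $G_\omega$ is a bounded plurisubharmonic function on $\mathbb C^2$, hence constant, a contradiction.

Thus $G_\omega$ vanishes on a sequence $z_j\to\infty$. By (ii) and Proposition 4.4(i), the probability that $G_{\omega'}(z_j)=0$ tends to $0$. This proves (iii). ∎

**Remark 6.4.** Applying $dd^c$, we see that the pullbacks of the Fubini–Study form by $f^n_\omega$, divided by $N_n$, converge on $\mathbb C^2$ to the positive closed current $dd^cG_\omega$. This current is nonzero, since a nonnegative pluriharmonic function on $\mathbb C^2$ is constant.

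## 7. The Height Growth Problem

For algebraic coefficients, the degeneration seen in Section 3 cannot occur.

**Theorem 7.1.** *If the maps in $\Sigma$ have algebraic coefficients, then Theorem 6.3 holds with $N_n=\deg f^n_\omega$.*

*Proof.* We may choose $\psi$ with algebraic coefficients, so that $\theta$ is algebraic. Liouville's inequality [4, §1.5] states that a nonzero value at $\theta$ of an integer polynomial of size at most $T$ has modulus at least $e^{-CT}$. For large $K$, a negligible coefficient in (5.1) is therefore zero. Thus none of the truncations in Steps 1–4 deletes anything.

Write $F_i=f^{m_i}_\omega\psi^{-1}=(P_i,Q_i)$. If $\deg P_{i+1}>\deg Q_{i+1}$, then (C1) and $F_i=w_i^{-1}F_{i+1}$ give $\deg F_i\ge2\deg F_{i+1}$. This cannot hold for all $i$, so $\deg Q_i\ge\deg P_i$ for some $i$.

Since the $w_i$ begin and end well, this inequality persists at all later indices. For those indices,
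$$\deg F_{i+1}=\delta_i\deg F_i,\qquad \deg(\psi f^n_\omega\psi^{-1})=\delta(n)\deg F_i\quad(m_{i+1}\le n<m_{i+2}).$$
Hence $N_n/\deg(\psi f^n_\omega\psi^{-1})=L_i/\deg F_i$. By (6.1) and $\sum\varepsilon_i<\infty$, this ratio has a finite positive limit. ∎

Let $\mathrm{ht}$ denote the logarithmic Weil height on $\overline{\mathbb Q}^2$, and let $\Gamma$ be the group generated by $\Sigma$.

**Theorem 7.2.** *Let $\mu$ be finitely supported and non-elementary, with algebraic coefficients. For almost every $\omega$, the limit*
$$\widehat{\mathrm{ht}}_\omega(z)=\lim_{n\to\infty}\frac{\mathrm{ht}(f^n_\omega z)}{\deg f^n_\omega}$$
*exists and is finite for all $z\in\overline{\mathbb Q}^2$. It vanishes if and only if the $\Gamma$-orbit of $z$ is finite.*

*Proof.* Since $\overline{\mathbb Q}^2$ is countable, we may fix $z$. Take a number field containing $\theta$ and the coordinates of $z$. The whole orbit is integral outside a finite set $\mathcal S$ of places, so
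$$\mathrm{ht}(f^n_\omega z)=\sum_{v\in\mathcal S}n_v\log^+\|f^n_\omega z\|_v$$
with fixed positive weights $n_v$.

The convergence in Theorem 7.1 and the criterion in Theorem 6.3(ii) hold over each completion. Indeed, Lemmas 2.2, 4.2 and 4.3 are algebraic. Liouville's inequality at $v$ gives $Z_r\subset[0,Cr]$ and allows $\theta'=\theta$, which replaces Lemmas 5.1 and 5.2. The remaining convergence estimates use only multiplicativity of the absolute value and the triangle inequality. Therefore the limit exists, and it is positive if $f^n_\omega z\to\infty$ at some place.

The limit is clearly zero if the orbit is finite. Suppose that the orbit is infinite. Then the random orbit almost surely leaves every finite set. Otherwise, with positive probability, the points visited infinitely often would form a nonempty finite set mapped into itself by each element of $\Sigma$. By injectivity this set would be $\Gamma$-invariant, which is impossible.

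By Northcott's theorem, $\max_{v\in\mathcal S}\|f^n_\omega z\|_v$ is therefore almost surely unbounded. Stop the walk when this maximum first exceeds $\rho$, apply Proposition 4.4(i) at a place attaining it, and let $\rho\to\infty$. It follows that almost surely the orbit tends to infinity at some place. ∎

## 8. Examples

### 8.1. Division by the degree need not give a limit

We return to the measures of Section 3, with the exponents exchanged.

**Proposition 8.1.** *For $\mu_{3,2}$, almost surely there is a nonempty open set on which $\log^+\|f^n_\omega z\|/\deg f^n_\omega$ does not converge.*

*Proof.* Here $H_i=(y,x+y^3+a_iy^2)$ with $a_i=O(i)$. If $z\in V$ is large enough, depending on $\omega$, induction shows that $f^{n_i}_\omega z\in V$ and $|h_i-3h_{i-1}|\le\log2$ for all $i$. Hence $h_i/3^i$ tends to a limit $g(z)>0$. This is the limit of our sequence along the times $n_i$.

Now let $i$ satisfy (3.1), and let $n=n_i-1$. Then $f^n_\omega=e_{a_i}f^{n_{i-1}}_\omega$ has degree $2\cdot3^{i-1}$, whereas $h(f^n_\omega z)=h_{i-1}+O(1)$. Along these times the limit is $g(z)/2$. ∎

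Theorem 6.3 applies to both $\mu_{2,3}$ and $\mu_{3,2}$, and gives a nonconstant Green function in each case.

### 8.2. Groups containing linear maps

Let $\Sigma$ consist of $H=(y,x+y^2)$, its inverse, and a finite symmetric set generating a Zariski dense subgroup of $\mathrm{SL}_2(\mathbb C)$. Some element $g$ of this subgroup moves each coordinate axis to a line different from both axes. The axes of $H$ and $gHg^{-1}$ in the tree then meet only at $\mathrm{id}$, so every measure with support $\Sigma$ is non-elementary.

These groups are not purely loxodromic, so they are not covered by [18]. Theorem 6.3 gives Green functions for all of them, including those generated by $H$ and a finitely generated dense subgroup of $\mathrm{SU}(2)$ with arbitrary transcendental entries. For the group generated by $H$ and $\mathrm{SL}_2(\mathbb Z)$, Theorems 7.1 and 7.2 apply as well.

## References

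[1] S. Abhyankar, *On the valuations centered in a local domain*, Amer. J. Math. 78, 1956.

[2] E. Bedford, J. Smillie, *Polynomial diffeomorphisms of $\mathbb C^2$: currents, equilibrium measure and hyperbolicity*, Invent. Math. 103, 1991.

[3] S. Bera, *Dynamics of semigroups of Hénon maps*, Indiana Univ. Math. J. 73, 2024.

[4] E. Bombieri, W. Gubler, *Heights in Diophantine Geometry*, Cambridge University Press, 2006.

[5] C. Favre, *Points périodiques d'applications birationnelles de $\mathbb P^2$*, Ann. Inst. Fourier 48, 1998.

[6] C. Favre, M. Jonsson, *Eigenvaluations*, Ann. Sci. École Norm. Sup. 40, 2007.

[7] S. Friedland, J. Milnor, *Dynamical properties of plane polynomial automorphisms*, Ergodic Theory Dynam. Systems 9, 1989.

[8] S. Gouëzel, *Exponential bounds for random walks on hyperbolic spaces without moment conditions*, Tunisian J. Math. 4, 2022.

[9] W. Hindes, *Dynamical and arithmetic degrees for random iterations of maps on projective space*, Math. Proc. Cambridge Philos. Soc. 171, 2021.

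[10] J. H. Hubbard, R. W. Oberste-Vorth, *Hénon mappings in the complex domain I*, Publ. Math. IHÉS 79, 1994.

[11] M. Jonsson, P. Reschke, *On the complex dynamics of birational surface maps defined over number fields*, J. Reine Angew. Math. 744, 2018.

[12] H. W. E. Jung, *Über ganze birationale Transformationen der Ebene*, J. Reine Angew. Math. 184, 1942.

[13] S. Kawaguchi, *Canonical height functions for affine plane automorphisms*, Math. Ann. 335, 2006.

[14] S. Kawaguchi, *Canonical heights for random iterations in certain varieties*, Int. Math. Res. Not., 2007.

[15] S. Kawaguchi, J. H. Silverman, *On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties*, J. Reine Angew. Math. 713, 2016.

[16] J. Kollár, *Sharp effective Nullstellensatz*, J. Amer. Math. Soc. 1, 1988.

[17] J. Maher, G. Tiozzo, *Random walks on weakly hyperbolic groups*, J. Reine Angew. Math. 742, 2018.

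[18] A. Nerrière, *Random dynamics of plane polynomial automorphisms*, arXiv:2605.02459, 2026.

[19] W. van der Kulk, *On polynomial rings in two variables*, Nieuw Arch. Wisk. (3) 1, 1953.
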